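\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Independent domination of graphs with bounded minimum and maximum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independent domination number $i(G)$ is the least size of a maximal independent set of a graph $G$. Let $G$ have $n$ vertices, all of degree between $\delta$ and $\Delta$, and let $h=\max_{p\in\mathbb N}p(\Delta+2\delta-p\delta)$. Cho, Kim, Kim, and Oum found the best bound on $i(G)$ for $\delta=1$. For every $\delta\ge2$ and every $\Delta\ge C\delta$, where $C$ is an absolute constant, we prove the tight bound $i(G)\le(1-\Delta/h)n$. Unless $\Delta$ is an odd multiple of $\delta$, exactly one connected graph attains it, and for all other connected graphs $h$ can be replaced by $h-1/\delta$. We also prove that $i(G)\le(1-4\delta\Delta/(\Delta+2\delta)^2)n$ for all $\delta$ and $\Delta$, which is tight whenever $2\delta$ divides $\Delta$.
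\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a vertex $v$ and a vertex set $X$ of a graph $G$, let $d(v)$ be the degree of $v$ and let $d_X(v)$ be the number of its neighbors in $X$. Let $N(X)$ be the set of vertices having a neighbor in $X$, and let $N[X]=N(X)\cup X$. An \emph{independent dominating set} is a maximal independent set, and $i(G)$ is the least size of such a set. For integers $1\le\delta\le\Delta$, a \emph{$(\delta,\Delta)$-graph} is a graph all of whose degrees lie in $[\delta,\Delta]$.

How large can $i(G)$ be for an $n$-vertex $(\delta,\Delta)$-graph? Cho, Kim, Kim, and Oum~\cite{CKKO} answered this for $\delta=1$. They proved that if $\Delta=4$ or $\Delta\ge6$, then every connected graph of maximum degree at most $\Delta$ outside an explicit family satisfies
\begin{equation}\label{eq:ckko}
i(G)\le\Bigl(1-\frac{\Delta}{\lfloor\Delta^2/4\rfloor+\Delta}\Bigr)n.
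\end{equation}
They deduced a conjecture of Cho, Choi, and Park~\cite{CCP}, that $i(G)\le(1-\Delta/\lfloor(\Delta+2)^2/4\rfloor)n$ for all $(1,\Delta)$-graphs. See Brinkmann and Van Overberghe~\cite{BV} for recent applications of bounds of this kind.

The minimum degree has been studied separately. Favaron~\cite{Favaron} conjectured that
\begin{equation}\label{eq:sw}
i(G)\le n+2\delta-2\sqrt{\delta n}
\end{equation}
for graphs of minimum degree $\delta$. After partial results of Haviland~\cite{Haviland} and of Glebov and Kostochka~\cite{GK}, this was proved by Sun and Wang~\cite{SW}. For fixed $\Delta$ and large $n$, however, \eqref{eq:sw} is weaker than \eqref{eq:ckko}, which ignores $\delta$.

We combine the two degree conditions. Let
\[
h=h(\delta,\Delta)=\max_{p\in\mathbb N}\ p(\Delta+2\delta-p\delta).
\]
For $\Delta\ge2\delta$, choose $p$ attaining the maximum. Take a complete $p$-partite graph with parts of size $\delta$, and for each part add $\Delta-(p-1)\delta$ new vertices whose neighborhood is that part. We call the resulting $h$-vertex graph \emph{special}. Graphs of this shape are the known extremal examples for \eqref{eq:sw}. Here is our main theorem.

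\begin{theorem}\label{thm:form1}
There is an absolute constant $C$ with the following property. Let $\delta\ge2$ and $\Delta\ge C\delta$, and let $G$ be a connected $(\delta,\Delta)$-graph on $n$ vertices.
\begin{enumerate}[(i)]
\item If $G$ is special, then $i(G)=\bigl(1-\frac{\Delta}{h}\bigr)n$.
\item If $G$ is not special and $\Delta$ is not an odd multiple of $\delta$, then $i(G)\le\bigl(1-\frac{\Delta}{h-1/\delta}\bigr)n$.
\item If $\Delta$ is an odd multiple of $\delta$, then $i(G)\le\bigl(1-\frac{\Delta}{h}\bigr)n$.
\end{enumerate}
In particular, the maximum of $i(G)/\abs{V(G)}$ over all $(\delta,\Delta)$-graphs is $1-\Delta/h$.
\end{theorem}

At $\delta=1$ the formula in (ii) is exactly \eqref{eq:ckko}. For $\delta\ge2$ it raises the lower bound on $n-i(G)$ from about $4n/\Delta$ to about $4\delta n/\Delta$. Infinitely many connected graphs attain (iii), and the same holds for (ii) when $\Delta\equiv\delta-1\pmod{2\delta}$. For the other values of $\Delta$, the term $1/\delta$ in (ii) cannot be replaced by any number larger than $(1+2\delta/\Delta)^2/\delta$, even for large $n$.

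Our second theorem has no restriction on the degrees.

\begin{theorem}\label{thm:form2}
For all $1\le\delta\le\Delta$, every $(\delta,\Delta)$-graph on $n$ vertices satisfies
\[
i(G)\le\Bigl(1-\frac{4\delta\Delta}{(\Delta+2\delta)^2}\Bigr)n.
\]
If $2\delta$ divides $\Delta$, then the special graph attains the bound.
\end{theorem}

For $\Delta\le2\delta$, this gives $i(G)\le n/2$ on replacing $\Delta$ by $2\delta$, and $K_{\delta,\delta}$ attains equality. So we leave the maximum of $i(G)/n$ undetermined only when $\delta\ge2$, $2\delta<\Delta<C\delta$, and $2\delta\nmid\Delta$. We conjecture that it is $1-\Delta/h$ there as well. By \eqref{eq:h} below, Theorem~\ref{thm:form2} gives the conjectured lower bound on $n-i(G)$ up to a factor $1-\delta^2/(\Delta+2\delta)^2$. We have not tried to compute $C$.

The two theorems give an exact form of \eqref{eq:sw}.

\begin{corollary}\label{cor:main}
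Let $\delta\ge2$ and $n\ge(C+2)^2\delta/4$. The maximum of $i(G)$ over $n$-vertex graphs of minimum degree at least $\delta$ is
\[
n-\min_{p\in\mathbb N}\bigl(\lceil n/p\rceil+(p-2)\delta\bigr).
\]
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:main} assuming Theorems~\ref{thm:form1} and~\ref{thm:form2}]
Put $\Delta=n-i(G)$. Every vertex lies in a maximal independent set, so $G$ is a $(\delta,\Delta)$-graph. Theorem~\ref{thm:form2} gives $4\delta n\le(\Delta+2\delta)^2$, which is \eqref{eq:sw}. Hence $\Delta\ge C\delta$, and Theorem~\ref{thm:form1} gives $n\le h(\delta,\Delta)$. Thus $\Delta\ge n/p+(p-2)\delta$ for some $p$.

Conversely, let $p$ minimize $n/p+(p-2)\delta$. As $C$ is large, $p\ge2$ and $n/p\ge2\delta$. Take a complete $p$-partite graph with parts of size $\delta$, distribute $n-p\delta$ new vertices among the parts as evenly as possible, and join each to its part. The maximum degree is $\lceil n/p\rceil+(p-2)\delta\ge p\delta$, so Lemma~\ref{lem:upper} below shows that this graph attains the bound.
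\end{proof}

As in \cite{CKKO}, we prove Theorem~\ref{thm:form1} by induction, deleting closed neighborhoods and adding a correction term for special components. For $\delta\ge2$ this step only yields an approximate structure, consisting of near-cliques of size about $\Delta/2$. We then choose vertices from all near-cliques at once, at random. Several ingredients are borrowed: the random ordering proof of the Caro--Wei bound~\cite{Caro,Wei}, critical independent sets~\cite{Zhang}, the use of a matching to bound $i(G)$~\cite{BCM}, a greedy stability argument for Tur\'an's theorem in the spirit of F\"uredi~\cite{Furedi}, and the idea of decomposing into near-cliques~\cite{Reed}.

Section~\ref{sec:lem} collects elementary lemmas, and Section~\ref{sec:special} treats special graphs and the other examples. Theorem~\ref{thm:form2} is proved in Section~\ref{sec:all} and Theorem~\ref{thm:form1} in Section~\ref{sec:main}.

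\section{Several lemmas}\label{sec:lem}

Let $\tau(G)=\abs{V(G)}-i(G)$. Equivalently, $\tau(G)$ is the maximum of $\abs{N(I)}$ over all independent sets $I$.

\begin{lemma}\label{lem:delete}
If $I$ is independent and $N[I]\subseteq X$, then $\tau(G)\ge\tau(G-X)+\abs{N(I)}$. If $uv$ is an edge, then $\tau(G)\ge\tau(G-\{u,v\})+1$.
\end{lemma}
\begin{proof}
The union of $I$ and an independent set of $G-X$ is independent, which gives the first statement. A maximal independent set of $G-\{u,v\}$ extends to one of $G$ by adding at most one vertex, which gives the second.
\end{proof}

\begin{lemma}\label{lem:match}
Let $Y$ and $B$ be disjoint vertex sets. Suppose that the edges between them have nonnegative weights, with total $1$ at each vertex of $Y$ and total $y_b$ at $b\in B$. If $Z$ is the complement of an independent set, then
\[
\abs{Z\cap(Y\cup B)}\ge\abs Y+\sum_{b\in Z\cap B}(1-y_b).
\]
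\end{lemma}
\begin{proof}
Every edge has an end in $Z$, so the total weight $\abs Y$ is at most $\abs{Z\cap Y}+\sum_{b\in Z\cap B}y_b$.
\end{proof}

We have the identity
\begin{equation}\label{eq:h}
4\delta\cdot p(\Delta+2\delta-p\delta)=(\Delta+2\delta)^2-(\Delta+2\delta-2p\delta)^2.
\end{equation}
So $p$ attains the maximum defining $h$ if and only if $\abs{\Delta+2\delta-2p\delta}\le\delta$. Such a $p$ is unique unless $\Delta$ is an odd multiple of $\delta$.

For an integer $m\ge0$ with remainder $j$ modulo $\delta$, let $\psi(m)=j(\delta-j)$. Note that $0\le\psi(m)\le\delta^2/4$.

\begin{lemma}\label{lem:psi}
For all integers $m,m'\ge0$, we have $\psi(m+m')\le\psi(m)+\psi(m')$ and
\[
m(\Delta+2\delta-m)-\psi(m)\le\delta h.
\]
If the maximizer $p$ is unique, then the last inequality is strict unless $m=p\delta$.
\end{lemma}
\begin{proof}
If the remainders are $j$ and $j'$, then $\psi(m)+\psi(m')-\psi(m+m')$ equals $2jj'$ or $2(\delta-j)(\delta-j')$. The function $m(\Delta+2\delta-m)-\psi(m)$ is affine between consecutive multiples of $\delta$, and its value at $k\delta$ is $\delta k(\Delta+2\delta-k\delta)$.
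\end{proof}

\section{Special graphs}\label{sec:special}

All our examples are verified by the following lemma.

\begin{lemma}\label{lem:upper}
Let $G$ have maximum degree at most $\Delta$. Suppose that $V(G)$ is partitioned into an independent set and sets $Q_1,\dots,Q_g$ of size at most $\Delta$, and that nonadjacent vertices in the same $Q_j$ have equal neighborhoods. Then $\tau(G)\le g\Delta$.
\end{lemma}
\begin{proof}
Let $I$ be independent. If $I\cap Q_j$ contains a vertex $v$, let $X_j=N(v)=N(I\cap Q_j)$. In this case no vertex of $Q_j\setminus X_j$ has a neighbor in $I$. If $I\cap Q_j=\emptyset$, let $X_j=Q_j$. Then $N(I)\subseteq\bigcup_jX_j$ and $\abs{X_j}\le\Delta$.
\end{proof}

\begin{proposition}\label{prop:special}
If $\Delta\ge2\delta$ and $G$ is special, then $\tau(G)=\Delta$.
\end{proposition}
\begin{proof}
We have $p=2$ if $\Delta<3\delta$, and $p\delta\le(\Delta+3\delta)/2$ in general. So $p\delta\le\Delta$, and Lemma~\ref{lem:upper} applies with $g=1$. A vertex of degree $\Delta$ gives the reverse inequality.
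\end{proof}

This proves Theorem~\ref{thm:form1}(i) and, by \eqref{eq:h}, the last sentence of Theorem~\ref{thm:form2}. Next we construct large connected examples.

\begin{proposition}\label{prop:sharp}
Let $\delta\ge2$ and $\Delta\ge3\delta$. In each of the following cases, infinitely many connected $(\delta,\Delta)$-graphs $G$ satisfy $i(G)\ge\bigl(1-\frac{\Delta}{h-c/\delta}\bigr)\abs{V(G)}$.
\begin{enumerate}[(a)]
\item $c\in\{0,1\}$ and $\Delta=(2p-1)\delta-c$ for an integer $p$.
\item $(1+2\delta/\Delta)^2<c<\delta h$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Here $p$ attains $h$. Take a complete multipartite graph with $p$ parts of size $\delta$ and one part $\{x\}$. For each part of size $\delta$, add $\Delta-(p-1)\delta-1$ vertices whose neighborhood is that part. Take $g$ copies, where $\delta$ divides $g$, and arrange the copies of $x$ in a cyclic order. Choose $\Delta-p\delta\ge2$ partitions of the copies of $x$ into $\delta$-sets, including a partition into intervals and its shift by one. For each set of each partition, add a vertex with that neighborhood. This gives a connected $(\delta,\Delta)$-graph with $\tau(G)\le g\Delta$ by Lemma~\ref{lem:upper}, and
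\[
\abs{V(G)}/g=p\delta+1+p(\Delta-(p-1)\delta-1)+(\Delta-p\delta)/\delta=h-c/\delta.
\]

(b) Attach leaves to $K_{\lceil\Delta/2\rceil}$ until its vertices have degree $\Delta$. This uses $M\ge\Delta^2/4$ leaves. Form a chain of $g$ copies in which consecutive copies share one leaf and other copies are disjoint. Identify each of the $g(M-1)+1$ former leaves with a vertex of degree $\delta$ in a new special graph. Then $\abs{V(G)}\ge g(M-1)h$, and $\tau(G)\le(gM+1)\Delta$ by Lemma~\ref{lem:upper}. Since $h/M\le(1+2\delta/\Delta)^2/\delta$ by \eqref{eq:h}, every large $g$ works.
\end{proof}

\section{A bound for all degrees}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:form2}]
Let $t=4\delta\Delta/(\Delta+2\delta)^2\le1/2$. Choose an independent set $B$, possibly empty, maximizing $\abs B-\abs{N(B)}$. Let $A=N(B)$ and $W=V(G)\setminus(A\cup B)$. For an independent set $J\subseteq W$, comparing $B$ with $B\cup J$ gives $\abs{N(J)\cap W}\ge\abs J$, so $\abs J\le\abs W/2$. For $A'\subseteq A$, comparing $B$ with $B\setminus N(A')$ gives $\abs{N(A')\cap B}\ge\abs{A'}$. By Hall's theorem, $A$ can be matched into $B$.

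For $b\in B$, let $\rho_b$ be the average of $d_B(a)$ over $a\in N(b)$. Give each edge $ab$ with $a\in A$ and $b\in B$ the weight $1/d_B(a)$. By convexity, the total weight at $b$ is at least $\delta/\rho_b$. Decrease the weights so that this total becomes $\min(1,\delta/\rho_b)$. Regard the result as a flow from $A$ to $B$ with unit vertex capacities, and augment it to a maximum flow. Augmenting paths never decrease the total at a vertex of $B$. So we obtain weights with total $1$ at every $a\in A$ and total $y_b\in[\min(1,\delta/\rho_b),1]$ at every $b\in B$. In particular, $\sum_by_b=\abs A$.

Order $A$ uniformly at random, and let $I$ consist of the vertices preceding all their neighbors in $A$. Fix $b\in B$. For $a\in N(b)$, the events that $a$ comes first in $N(b)\cup(N(a)\cap A)$ are disjoint, and each implies $b\in N(I)$. By convexity,
\[
\Pr(b\in N(I))\ge\sum_{a\in N(b)}\frac1{d(b)+\Delta-d_B(a)}\ge\frac{\delta}{\delta+\Delta-\rho_b}=:q_b.
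\]
Extend $I$ to a maximal independent set and apply Lemma~\ref{lem:match} to its complement. Taking expectations,
\[
\tau(G)\ge\frac{\abs W}2+\sum_{b\in B}\bigl(y_b+(1-y_b)q_b\bigr),
\qquad\text{while}\qquad n=\abs W+\sum_{b\in B}(1+y_b).
\]
It remains to prove $y+(1-y)q_b\ge t(1+y)$ for $y=y_b$. This inequality is linear in $y$ and holds at $y=1$. It also holds at $y=\delta/\rho_b$, where
\[
\frac{y+(1-y)q_b}{1+y}=\frac{\delta\Delta}{(\delta+\rho_b)(\delta+\Delta-\rho_b)}\ge t.\qedhere
\]
\end{proof}

\section{Main theorem}\label{sec:main}

For the induction we allow vertices of small degree. Let $\beta=0$ if $\Delta$ is an odd multiple of $\delta$, and $\beta=1$ otherwise. Let $s(G)$ be the number of special components of $G$, and put
\[
\gamma=\frac{\delta h-\beta}{\Delta},\qquad
\Psi(G)=\sum_{v\in V(G)}\min(d(v),\delta)-\beta s(G).
\]
By \eqref{eq:h}, we have $\Delta/4\le\gamma\le\Delta/4+2\delta$. The next theorem implies (ii) and (iii) of Theorem~\ref{thm:form1}.

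\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that if $\delta\ge2$ and $\Delta\ge C\delta$, then $\gamma\tau(G)\ge\Psi(G)$ for every graph $G$ of maximum degree at most $\Delta$.
\end{theorem}
\begin{proof}
Choose small positive constants $\eps,\eta,\alpha$ in this order, each sufficiently small in terms of the earlier ones, and then choose $C$ large. The constants hidden in $O(\cdot)$ are absolute and do not depend on $\eps,\eta,\alpha$. We write $o(1)$ for a quantity that tends to $0$ with $\delta/\Delta$, uniformly in $G$, when $\eps,\eta,\alpha$ are fixed.

Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected, has an edge, and is not special by Proposition~\ref{prop:special}.

\paragraph{Deleting vertices.}
For a nonempty set $X\subseteq V(G)$ and $x\notin X$, let $d'(x)=d(x)-d_X(x)$ and
\[
\ell_X(x)=\begin{cases}
1&\text{if }d(x)>d'(x)=\delta,\\
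\min(d(x),\delta)-\min(d'(x),\delta)&\text{otherwise.}
\end{cases}
\]
Thus $\ell_X(x)\le\min(d_X(x),\delta)$, and $\ell_X(x)=0$ if $d'(x)>\delta$. Each special component of $G-X$ contains a vertex $x$ with a neighbor in $X$. Then $d'(x)<\Delta$, and so $d'(x)=\delta$. Therefore $\Psi(G)-\Psi(G-X)$ is at most the right-hand side of the following inequality, which holds by the minimality of $G$:
\begin{equation}\label{eq:min}
\gamma\bigl(\tau(G)-\tau(G-X)\bigr)<\sum_{x\in X}\min(d(x),\delta)+\sum_{x\notin X}\ell_X(x).
\end{equation}

Let $A$ be the set of vertices with at least $\Delta/9$ neighbors of degree at most $\delta+2$, and let $B=V(G)\setminus A$.

\begin{claim}\label{clm:AB}
The set $B$ is independent, and $d_B(u)\le(1/2+o(1))\Delta$ for all $u\in A$. If $I$ is independent and $N[I]\subseteq X$, then
\begin{equation}\label{eq:crude}
\frac\Delta4\abs{N(I)}\le2\delta\abs X+\sum_{u\in X\cap A}d_B(u).
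\end{equation}
\end{claim}
\begin{proof}
If $X$ consisted of two adjacent vertices of $B$, then Lemma~\ref{lem:delete} and \eqref{eq:min} would give $\gamma<2\delta+2\Delta/9$, which is false. So $B$ is independent.

Now let $I$ and $X$ be as stated. The sum of $\ell_X$ over $B\setminus X$ is at most $\sum_{u\in X\cap A}d_B(u)$. A vertex $x\in A\setminus X$ with $\ell_X(x)>0$ has at least $\Delta/9-\delta\ge\delta+2$ neighbors in $X$ of degree at most $\delta+2$. There are thus at most $\abs X$ such vertices, and \eqref{eq:crude} follows from Lemma~\ref{lem:delete} and \eqref{eq:min}.

Finally, let $v\in A$ maximize $d_B(v)$. With $I=\{v\}$ and $X=N[v]$, we get $\Delta d(v)/4\le(d(v)-d_B(v))d_B(v)+O(\delta\Delta)$. Hence $(d_B(v)-d(v)/2)^2=O(\delta\Delta)$.
\end{proof}

A vertex of $B$ contributes at most $\delta$ to $\Psi$, so we let it use at most $\delta$ neighbors at a time. Let $\Omega$ be the set of pairs $(b,T)$ with $b\in B$, $T\subseteq N(b)$, and $\abs T=\min(d(b),\delta)$. Define a measure $\mu$ on $\Omega$ by dividing mass $1$ equally among the pairs belonging to each $b$. All integrals of functions on $\Omega$ are taken with respect to $\mu$. For $X\subseteq A$ and $u,u'\in A$, let
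\begin{gather*}
k_X(b,T)=\abs{T\cap X},\qquad L(X)=\{\omega\in\Omega:k_X(\omega)>0\},\qquad L(u)=L(\{u\}),\\
r(u)=\mu(L(u)),\qquad\lambda(u,u')=\mu(L(u)\setminus L(u')).
\end{gather*}
Then $k_A\le\delta$ and $\mu(L(X))\le\abs{N(X)\cap B}$. Writing $w_b=\min(1,\delta/d(b))$, we have $r(u)=\sum_{b\in N(u)\cap B}w_b$. Consequently
\begin{equation}\label{eq:r}
\frac\Delta{18}\le r(u)\le\Bigl(\frac12+o(1)\Bigr)\Delta
\qquad\text{and}\qquad
\Psi(G)\le\sum_{u\in A}(\delta+r(u)).
\end{equation}

\paragraph{Clusters.}
A \emph{core} is a nonempty set $K\subseteq A$ such that $\abs K\le(1/2+\eta)\Delta$ and $\min(d_K(u),r(u))\ge(1/2-\eta)\Delta$ for all $u\in K$. Fix a maximal family of disjoint cores. The \emph{cluster} of a core $K$ in this family is
\[
Q=\{u\in A:\min(d_K(u),r(u))\ge(1/2-\eps)\Delta\}\supseteq K.
\]
The clusters are disjoint, since $3(1/2-\eps)>1$. Each vertex of $K$ has at most $2\eta\Delta$ neighbors in $A\setminus K$. Hence $\abs{Q\setminus K}=O(\eta\Delta)$ and $\abs Q=(1/2+O(\eta))\Delta$.

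Let $U$ be the set of vertices of $A$ in no cluster. For $u\in A$, put $z(u)=\Delta-d_X(u)-r(u)$, where $X$ is the cluster containing $u$, or $X=U$ if there is none. Then $z(u)\ge d_{A\setminus X}(u)$, and $z(u)\le2\eps\Delta$ if $u\notin U$.

\begin{claim}\label{clm:U}
$\sum_{u\in U}z(u)\ge\alpha^3\Delta\abs U$.
\end{claim}
\begin{proof}
Suppose not. We find a core inside $U$, contrary to maximality. For $v\in U$, applying \eqref{eq:crude} to $I=\{v\}$ and $X=N[v]$ gives
\[
\frac\Delta4(\Delta-z(v))\le\sum_{u\in N(v)\cap U}(\Delta-d_U(u))+\Delta z(v)+O(\delta\Delta).
\]
Summing over $v$ yields $\sum_{u\in U}(d_U(u)-\Delta/2)^2=O(\alpha^3\Delta^2\abs U)$. So the set $U_0$ of all $u\in U$ with $z(u)\le\alpha\Delta$ and $\abs{d_U(u)-\Delta/2}\le\alpha\Delta$ has size $(1-O(\alpha))\abs U$. Its vertices satisfy $r(u)\ge(1/2-2\alpha)\Delta$.

Starting with $W=U_0$ and $I=\emptyset$, repeat the following until $W$ is empty. In step $j$, add to $I$ a vertex $v_j$ of minimum degree in $G[W]$, and remove $W_j=N[v_j]\cap W$ from $W$. Then discard from $W$ every $u$ with $\mu(L(u)\cap L(I))\ge\alpha\Delta$.

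Let $g$ be the number of steps. The final set $I$ is independent and satisfies $(1/2-3\alpha)\Delta g\le\mu(L(I))\le\Delta g$. Since $k_A\le\delta$, at most $\delta g/\alpha$ vertices were discarded. Thus
\[
\sum_j\abs{W_j}\ge(1-O(\alpha))\abs U-o(\Delta g),\qquad
\abs{N(I)}\ge\sum_j(\abs{W_j}-1)+\Bigl(\frac12-3\alpha\Bigr)\Delta g.
\]
Apply \eqref{eq:crude} with $X=U\cup N(I)$, for which $\abs X\le\abs U+\Delta g$ and $\abs{X\cap A}\le\abs U+\alpha\Delta g$. We obtain $\Delta g/2\le(1+O(\alpha))\abs U$, and therefore $\sum_j\abs{W_j}\ge(1-O(\alpha))\abs U$. Since $\abs{W_j}\le(1/2+2\alpha)\Delta$, it follows that $\abs U=O(\Delta g)$ and
\[
\sum_j\bigl((1/2+2\alpha)\Delta-\abs{W_j}\bigr)=O(\alpha\Delta g).
\]

Let $\bar e_j$ be the number of nonadjacent pairs in $W_j$. By the choice of $v_j$, removing $W_j$ removes at least $\binom{\abs{W_j}}2+\bar e_j$ edges from $G[W]$. The graph $G[U_0]$ has at most $(1+2\alpha)\Delta\abs U/4$ edges, while $\sum_j\binom{\abs{W_j}}2\ge(1-O(\alpha))\Delta\abs U/4$ by the Cauchy--Schwarz inequality. Hence $\sum_j\bar e_j=O(\alpha\Delta^2g)$.

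So some $j$ has both $\abs{W_j}=(1/2+O(\alpha))\Delta$ and $\bar e_j=O(\alpha\Delta^2)$. Deleting from $W_j$ the $O(\sqrt\alpha\,\Delta)$ vertices with more than $\sqrt\alpha\,\Delta$ non-neighbors in $W_j$ leaves a core.
\end{proof}

\paragraph{The structure of a cluster.}
Fix a cluster $Q$. For $u\in Q$, let $M(u)=Q\setminus N(u)$, so that $u\in M(u)$.

\begin{claim}\label{clm:ball}
Let $u\in Q$, and let $F$ be the set of vertices at distance at most $4$ from $u$ in the complement of $G[Q]$. Then $\lambda(v,v')=O(\eps\Delta)$ for all $v,v'\in F$, and $\abs F\le1.05\delta$.
\end{claim}
\begin{proof}
For nonadjacent $v,v'\in Q$, apply \eqref{eq:crude} with $I=\{v,v'\}$ and $X=Q\cup N(I)$. As $\abs{X\cap A}\le(1/2+O(\eps))\Delta$, we get $\Delta-z(v')+\lambda(v,v')\le(1+O(\eps))\Delta$. So $\lambda(v,v')=O(\eps\Delta)$, and the first assertion follows from the triangle inequality for $\lambda$. The second follows from $\delta r(u)\ge\int_{L(u)}k_F\ge(1-O(\eps))r(u)\abs F$.
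\end{proof}

Start with $R=Q$. While some $u\in R$ has $\abs{M(u)\cap R}\ge0.7\delta$, let $F_j$ be the set of vertices at distance exactly $j$ from $u$ in the complement of $G[R]$. Declare $P=F_0\cup\dots\cup F_3$ to be a \emph{part}, and remove it from $R$. By Claim~\ref{clm:ball}, $\abs{F_4}\le0.35\delta$. So there are at most $0.35\delta\abs{F_3}$ nonadjacent pairs between $P$ and the new $R$. On the other hand, $P$ spans at least $0.7\delta\abs{F_3}$ edges of $G$, since $F_3$ is complete to $F_0\cup F_1$.

From now on $R$ is the final remainder. Let $a$ be the total number of edges inside the parts of $Q$. We have shown that at most $\lfloor a/2\rfloor$ nonadjacent pairs are separated by the partition of $Q$ into $R$ and the parts. Hence
\begin{equation}\label{eq:D}
D:=\sum_{u\in Q}(\delta-\abs{M(u)})\ge\sum_P\abs P(\delta-\abs P)+2\lceil a/2\rceil+\varphi,
\end{equation}
where $\varphi=\abs R\bigl(\delta-\min(\abs R,0.7\delta)\bigr)\ge\psi(\abs R)$.

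Call $Q$ \emph{loose} if $\abs R\ge10\delta$ and \emph{tight} otherwise. Let $Q^*=Q$ if $Q$ is loose and $Q^*=Q\setminus R$ if $Q$ is tight. With $m=\abs Q$, put
\begin{align*}
S&=\sum_{u\in Q}z(u),&
\xi&=\frac1\Delta\sum_{u\in Q^*}\ \sum_{u'\in M(u)\cap Q^*}\lambda(u,u'),\\
\sigma&=\delta h-m(\Delta+2\delta-m)+D,&
\theta&=\frac1\Delta\sum_P\sum_{u,u'\in P}\lambda(u,u')=\frac1\Delta\sum_P\int k_P(\abs P-k_P).
\end{align*}
We add a subscript $Q$ when several clusters are involved. Note that $\sigma$ is an integer. Since $r(u)=\Delta-m+\abs{M(u)}-z(u)$,
\begin{equation}\label{eq:weight}
\sum_{u\in Q}(\delta+r(u))=\delta h-\sigma-S.
\end{equation}
Claim~\ref{clm:ball} and the inequalities $k_P\le\delta$ and $\int k_P\ge\abs P\Delta/3$ give
\begin{equation}\label{eq:theta}
\theta\le\xi+O(\eps a),\qquad\sum_{P:\,\abs P>\delta}\abs P(\abs P-\delta)\le3\theta.
\end{equation}
If $\abs P>\delta$, then $\psi(\abs P)\le\abs P(\abs P-\delta)$. So Lemma~\ref{lem:psi} and \eqref{eq:D} yield
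\begin{equation}\label{eq:sigma}
\sigma\ge D-\psi(m)\ge2\lceil a/2\rceil-6\theta.
\end{equation}

Let $\kappa=0.6(D+3\xi)$ if $Q$ is loose and $\kappa=6\theta$ if $Q$ is tight. Let $\Gamma=\eta\Delta/(4\delta)$, which tends to infinity as $\delta/\Delta\to0$. The following quantity will be the contribution of $Q$ to $\gamma\tau(G)-\Psi(G)$.

\begin{claim}\label{clm:cluster}
Every cluster $Q$ satisfies $f(Q):=\sigma-\beta+\eps^2S/2+\Gamma\xi-\kappa\ge0$.
\end{claim}
\begin{proof}
If $Q$ is loose, then $D\ge3\delta^2-3\xi$ by \eqref{eq:D} and \eqref{eq:theta}, and so
\[
f(Q)\ge0.4D-\delta^2/4-1+(\Gamma-1.8)\xi\ge0.
\]
If $Q$ is tight, then \eqref{eq:theta} and \eqref{eq:sigma} give
\[
f(Q)\ge2\lceil a/2\rceil-O(\eps a)-\beta+\eps^2S/2+(\Gamma-12)\xi.
\]
Suppose that $f(Q)<0$. Then $a=0$, $\beta=1$, $S<2/\eps^2$, and $\Delta\xi=O(\delta/\eta)$. Since $\theta\le\xi$, the definition of $f(Q)$ also gives $\sigma<1$, so $\sigma\le0$. The sum in \eqref{eq:theta} is an integer less than $1$, so every part has size at most $\delta$. Thus
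\[
0\ge\sigma\ge\bigl(\delta h-m(\Delta+2\delta-m)+\psi(m)\bigr)+\Bigl(\sum_P\psi(\abs P)+\varphi-\psi(m)\Bigr).
\]
By Lemma~\ref{lem:psi}, both brackets vanish and $m=p\delta$ for the unique maximizer $p$. Hence $R=\emptyset$ and all parts have size $\delta$. As $a=0$, the graph $G[Q]$ is complete $p$-partite with these parts.

Call a part $P$ \emph{clean} if its vertices have degree $\Delta$ and $N(x)=P$ for all $x\in N(P)\setminus Q$. Suppose that $P$ is not clean. If a vertex of $P$ has degree less than $\Delta$ or has a neighbor in $A\setminus Q$, then $P$ contributes at least $1$ to $S$. Otherwise some $b\in B$ has $N(b)\ne P$ and $j=d_P(b)\ge1$. If $j=\delta$ or $w_b\le1/2$, then $P$ contributes at least $j(1-w_b)\ge1/2$ to $S$. In the remaining case, it contributes at least $w_bj(\delta-j)\ge\delta/4$ to $\Delta\xi$. So only $O(\eps^{-2}+\eta^{-1})$ parts are not clean. Since $p\ge\Delta/(2\delta)$, there is a clean part.

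Let $v$ be a vertex of a clean part. Lemma~\ref{lem:delete} and \eqref{eq:min}, with $I=\{v\}$ and $X=Q\cup N(v)$, give
\[
\delta h-1=\gamma\Delta<\delta m+\sum_{x\notin Q}\ell_Q(x)\le\delta m+\sum_{x\notin Q}d_Q(x)=\delta h-\sum_{u\in Q}(\Delta-d(u)).
\]
By integrality, all vertices of $Q$ have degree $\Delta$, and $\ell_Q(x)=d_Q(x)$ for all $x\notin Q$. So every $x\in N(Q)\setminus Q$ has $d(x)\le\delta$, or has $d(x)=\delta+1$ and $d_Q(x)=1$. If within each part all vertices had the same neighborhood, then the neighborhood of every such $x$ would be a part, because $\delta\ge2$. Then $G$ would be special, a contradiction.

Hence some part $P$ has $y:=\max_{u,u'\in P}\abs{N(u')\setminus N(u)}\ge1$. Let $I=\{u,u'\}$ attain the maximum, and let $X=Q\cup N(I)$. Each $x\in X\setminus Q$ has at most $2(\delta-d_P(x))$ neighbors outside $Q$, and
\[
\sum_{x\in X\setminus Q}2(\delta-d_P(x))\le2\sum_{v\in I}\sum_{v'\in P}\abs{N(v)\setminus N(v')}\le4\delta y.
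\]
Counting each of these edges at both ends, we see that the right-hand side of \eqref{eq:min} is at most $\delta m+\sum_{x\notin Q}d_Q(x)+8\delta y=\delta h+8\delta y$. Its left-hand side is at least $\gamma(\Delta+y)=\delta h-1+\gamma y$. This is a contradiction.
\end{proof}

\paragraph{A random independent set.}
Independently for each cluster $Q$, choose $u_Q\in Q^*$ uniformly. Then let $J_Q=\{u_Q,u'\}$ with probability $\eta/\delta$ for each $u'\in(M(u_Q)\cap Q^*)\setminus\{u_Q\}$, and let $J_Q=\{u_Q\}$ with the remaining probability. Put $J=\bigcup_QJ_Q$. As $\abs{M(u)}\le1.05\delta$, there is a number $\pi=(2+O(\eta))/\Delta$ such that $\Pr(x\in J)\le\pi$ for every vertex $x$.

For every edge with both ends in $J$, \emph{cancel} one of its two clusters, chosen by a fair coin. Let $I_0$ be the union of the sets $J_Q$ over the clusters that are not cancelled.

Give the vertices of $U$ independent uniform labels in $[0,1]$, and let $\zeta=(\delta\Delta)^{-1/2}$. Let $I_1$ consist of those $u\in U$ that have no neighbor in $J$ and whose label is smaller than $\zeta$ and than all labels in $N(u)\cap U$. Then $I=I_0\cup I_1$ is independent.

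Let $Y$ be the union of $U$ and the cancelled clusters. Apply Lemma~\ref{lem:match} to the complement of a maximal independent set containing $I$, with weight $w_b/r(u)$ on each edge $ub$ between $Y$ and $B$. Here $1-y_b$ is the average, over the pairs $(b,T)\in\Omega$, of $1-\sum_{u\in T\cap Y}1/r(u)$, which is nonnegative by \eqref{eq:r}. So we may keep only the pairs in $L(I)$. A cancelled cluster adds $\abs Q\ge d_Q(u_Q)$ to $\abs Y$, and any other cluster contains at least $d_Q(u_Q)$ vertices of $N(I)$. Therefore
\[
\tau(G)\ge\sum_Qd_Q(u_Q)+\abs U+\mu(L(I))-E_1,\qquad
E_1=\sum_{u\in Y}\frac{\mu(L(u)\cap L(I))}{r(u)}.
\]
It follows that
\begin{equation}\label{eq:tau}
\tau(G)\ge\sum_Q\bigl(d_Q(u_Q)+\mu(L(J_Q))\bigr)+\abs U+\mu(L(I_1)\setminus L(J))-E_1-E_2-E_3,
\end{equation}
where
\[
E_2=\sum_{Q\text{ cancelled}}\mu(L(J_Q)),\qquad
E_3=\sum_{\{Q,Q'\}:\,Q\ne Q'}\mu\bigl(L(J_Q)\cap L(J_{Q'})\bigr).
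\]
We estimate the expectation of each term.

\emph{The clusters.} We have $d_Q(u_Q)+r(u_Q)=\Delta-z(u_Q)$. The second vertex of $J_Q$ adds $\eta\Delta\xi_Q/(\delta\abs{Q^*})\ge\eta\xi_Q/\delta$ in expectation. As $\gamma\pi=1/2+O(\eta)$,
\begin{equation}\label{eq:e1}
\gamma\,\mathbb E\bigl(d_Q(u_Q)+\mu(L(J_Q))\bigr)\ge\delta h-\beta-(1/2+O(\eta))S_Q+\Gamma\xi_Q.
\end{equation}

\emph{The set $U$.} For $u\in U$, let $q(u)=\Pr(u\in N(J))$ and $d^*=\max(d_U(u),\Delta/4)$. For $(b,T)\in L(u)$, consider the event that $u\in I_1$ and $u$ has the smallest label in $T\cap U$. Its probability is at least
\[
(1-q(u))\int_0^\zeta(1-x)^{d^*+\delta}\,dx=(1-q(u))\frac{1-o(1)}{d^*}.
\]
For fixed $(b,T)$, these events are disjoint. Also $\mathbb E\mu(L(I_1)\cap L(J))\le\zeta\Delta\delta\pi\abs U=o(\abs U)$. Next,
\[
\frac\Delta4\Bigl(1+\frac{r(u)}{d^*}\Bigr)\ge r(u)+\frac{z(u)}4.
\]
This is clear if $d^*=\Delta/4$. Otherwise it follows from $\Delta=d^*+r(u)+z(u)$ and $(d^*+r(u))^2\ge4d^*r(u)$. Consequently
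\begin{multline}\label{eq:e2}
\gamma\,\mathbb E\bigl(\abs U+\mu(L(I_1)\setminus L(J))\bigr)-\sum_{u\in U}(\delta+r(u))\\
\ge\sum_{u\in U}\Bigl(q(u)\Bigl(\frac\Delta4-r(u)\Bigr)+(1-q(u))\frac{z(u)}4\Bigr)-o(\Delta\abs U).
\end{multline}

\emph{The terms $E_1$ and $E_2$.} Each point of $\Omega$ lies in $L(I)$ with probability at most $\delta(\pi+\zeta)=o(1)$. So $U$ contributes $o(\abs U)$ to $\mathbb EE_1$. Let $e_Q\le S_Q$ be the number of edges from $Q$ to other clusters. Such an edge, say to $Q'$, has both ends in $J$ with probability at most $\pi^2$. Conditional on any values of $J_Q$ and $J_{Q'}$, the expected contribution of $Q$ to $E_1$ is $o(\Delta)$. Indeed, $L(J_Q\cup J_{Q'})$ has mass $O(\Delta)$ and so accounts for $O(\delta)$, and every other point still lies in $L(I)$ with probability $o(1)$. Thus $Q$ contributes $o(\Delta\pi^2e_Q)$ to $\mathbb EE_1$.

Moreover, $Q$ is cancelled with probability at most $\pi^2e_Q/2$, and $\mu(L(J_Q))\le(1/2+O(\eps))\Delta$ by Claim~\ref{clm:ball}. Since $\gamma\pi^2=(1+O(\eta))/\Delta$, we get
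\begin{equation}\label{eq:e3}
\gamma\,\mathbb E(E_1+E_2)\le(1/4+O(\eps))\sum_Qe_Q+o(\Delta\abs U).
\end{equation}

\emph{The term $E_3$.} By independence, $\mathbb EE_3\le\pi^2\sum_{\{Q,Q'\}}\int k_{Q^*}k_{Q'^*}$. The pairs containing a given loose cluster $Q$ contribute at most
\[
\int k_Q(\delta-k_Q)=\sum_{u\in Q}\int_{L(u)}(\delta-k_Q)\le\Bigl(\frac12+o(1)\Bigr)\Delta(D_Q+3\xi_Q)
\]
to this sum. Here we used \eqref{eq:r} and
\[
0\le\frac1{r(u)}\int_{L(u)}(\delta-k_Q)\le\delta-\abs{M(u)}+\frac3\Delta\sum_{u'\in M(u)}\lambda(u,u').
\]
For pairs of tight clusters, expand the integrands into products $k_Pk_{P'}$ over parts. At each point of $\Omega$, charge each product to a factor with $k_P\le\delta/2$. Since $\abs P\ge0.7\delta$, a part that is charged receives at most $\delta k_P\le5k_P(\abs P-k_P)$. So these pairs contribute at most $\sum_{Q\text{ tight}}5\Delta\theta_Q$. Altogether,
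\begin{equation}\label{eq:e4}
\gamma\,\mathbb EE_3\le\sum_Q\kappa_Q.
\end{equation}

\paragraph{Adding up.}
For $u\in U$, let $k(u)=d_{A\setminus U}(u)\le z(u)$. Let $e'_Q$ be the number of edges between $Q$ and $U$. Then $\sum_Qe'_Q=\sum_{u\in U}k(u)$ and $e_Q+e'_Q\le S_Q$, so
\[
(1/2-O(\eta))S_Q-(1/4+O(\eps))e_Q\ge\eps^2S_Q/2+(1/2-\eps^2)e'_Q.
\]
Combining this with \eqref{eq:r}, \eqref{eq:weight}, and \eqref{eq:tau}--\eqref{eq:e4}, we obtain
\begin{equation}\label{eq:final}
\gamma\tau(G)-\Psi(G)\ge\sum_Qf(Q)+\sum_{u\in U}f(u)-o(\Delta\abs U),
\end{equation}
where
\[
f(u)=\Bigl(\frac12-\eps^2\Bigr)k(u)+q(u)\Bigl(\frac\Delta4-r(u)\Bigr)+(1-q(u))\frac{z(u)}4.
\]

\begin{claim}\label{clm:vertex}
Every $u\in U$ satisfies $f(u)\ge\eps^2z(u)$.
\end{claim}
\begin{proof}
Since $q(u)\le\pi k(u)$, the middle term of $f(u)$ is at least $-(1/2+\eps^2)k(u)$ by \eqref{eq:r}. This proves the claim when $q(u)\le1-12\eps^2$.

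Suppose that $q(u)>1-12\eps^2$ and $f(u)<\eps^2z(u)$. Then $k(u)\ge(1/2-O(\eps^2))\Delta$ and $k(u)/2+\Delta/4-r(u)\le O(\eps^2\Delta)$. Hence
\[
r(u)\ge(1/2-O(\eps^2))\Delta\qquad\text{and}\qquad k(u)\le\Delta-r(u)\le(1/2+O(\eps^2))\Delta.
\]
Let $q_Q=\Pr(u\in N(J_Q))\le\pi d_Q(u)$. Then $\sum_Qq_Q\le\pi k(u)<4/3$, so all but the largest $q_Q$ are at most $2/3$. As $1-x\ge e^{-2x}$ on $[0,2/3]$,
\[
12\eps^2>1-q(u)=\prod_Q(1-q_Q)\ge e^{-3}\bigl(1-\max_Qq_Q\bigr).
\]
Thus $d_Q(u)\ge(1/2-O(\eps^2))\Delta$ for some cluster $Q$. Its core $K$ misses only $O(\eta\Delta)$ vertices of $Q$, so $\min(d_K(u),r(u))\ge(1/2-\eps)\Delta$. This puts $u$ in $Q$, contrary to $u\in U$.
\end{proof}

By Claims~\ref{clm:U}, \ref{clm:cluster}, and~\ref{clm:vertex}, the right-hand side of \eqref{eq:final} is at least $(\eps^2\alpha^3-o(1))\Delta\abs U\ge0$. So $G$ is not a counterexample.
\end{proof}

\end{document}
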